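# Packet Filter Conflicts, a Quadtree, and Two Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** A packet filter on source and destination addresses is a rectangle with a priority. A set of filters has a conflict if the highest priority at some point is shared by two rectangles. Eppstein and Muthukrishnan showed that a conflict among $n$ filters can be detected in time $O(n^{3/2})$ and space $O(n)$. We give a simpler, self-contained proof: the algorithm is a quadtree recursion whose only data structures are arrays. We also give a short derivation of their bounds for packet classification.

## 1 Introduction

Routers and firewalls decide what to do with a packet by consulting a list of rules. Several rules may match the same packet, and priorities determine which one is obeyed. If two matching rules tie for the highest priority, the list does not say what should happen. Such ties are hard to spot, because an overlap between two rules is harmless whenever rules of higher priority together cover it.

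In this paper we simplify the proof of the main theorem of Eppstein and Muthukrishnan [6], which detects these ties in subquadratic time. We define the problems in Section 1.1, state the results in Section 1.2, and compare the methods in Section 1.3. The proof is in Section 2. Section 3 treats the query problem studied in the same paper.

### 1.1 Two Problems on Prioritized Rectangles

The input is a set of $n\ge1$ axis-parallel rectangles with integer coordinates in $[0,U-1]$, each with a priority. Coordinates and priorities may repeat.

**Conflict Detection.** Decide whether there is a point $q$ such that, among the rectangles containing $q$, at least two have the maximum priority. Such a point is a *conflict*.

**Packet Classification.** Preprocess the rectangles so that, given a point, one can return a rectangle of maximum priority containing it.

A point lying in no rectangle is not a conflict. To count it as one, add two copies of the whole space with a new lowest priority. All bounds are deterministic and worst case, on a RAM with space measured in words.

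### 1.2 Results

- *Conflict Detection.* We prove the $O(n^{3/2})$ time and $O(n)$ space bounds of [6], using no outside result except sorting.
- *Packet Classification.* We prove the bounds of [6]: size $O(nb\log_b U)$ and query time $O(\log_b U)$, for a parameter $b$. Here the data structure is essentially theirs, and only the derivation is shorter.

Filter conflicts were studied earlier by Hari, Suri, and Parulkar [9]. Later work includes a practical conflict detection method by Baboescu and Varghese [2], and dynamic structures for prioritized intervals and rectangles by Kaplan, Molad, and Tarjan [10] and Agarwal et al. [1]. We know of no earlier simplification of the $O(n^{3/2})$ algorithm.

### 1.3 Techniques and Their Sources

Following Overmars and Yap [11], the algorithm of [6] divides the plane into cells free of rectangle corners. In such a cell every rectangle is a *stripe*: it spans the full width or the full height. The cells come from a $k$D-tree, and the envelope of the stripes is computed afresh in each leaf. One rectangle may be handled in $\Theta(\sqrt n)$ cells, so only constant time is available per appearance. This requires three sorted lists per cell and the linear-time union-find structure of Gabow and Tarjan [8]. Ties are then found by running the envelope algorithm twice and comparing three kinds of stripes.

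We instead remove a rectangle as soon as it becomes a stripe. Its effect is recorded in one of two arrays, indexed by rows and by columns, which the subcells inherit. A rectangle is then handled only $O(1)$ times per level of the recursion, so a very crude method of recording it is fast enough. No union-find structure, sorted lists, or median splits are needed. The line-crossing bounds for $k$D-trees are replaced by the fact that a rectangle has four corners.

Several ingredients are borrowed. Subdividing a square into quadrants until the picture is simple goes back to Warnock [12]; see also [7]. Chlebus [5] used quadtrees to simplify the Overmars–Yap algorithm for Klee's measure problem. The closest precedent is Chan's algorithm for that problem [3], which also eliminates stripes at every level of a recursion. Chan contracts the space covered by the stripes; we record them instead, since a stripe does not hide rectangles of higher priority. Lemma 2.1 is folklore square-root decomposition. Lemma 2.2 condenses the stripe test of [6], from which it takes the use of minimum priorities and a bit table.

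## 2 Conflict Detection

We first normalize the input by sorting, in $O(n\log n)$ time. The $x$-coordinates of the rectangle sides, and the nonempty gaps around them, split the $x$-axis into at most $4n+1$ pieces. The projection of each rectangle is a union of consecutive pieces. Replace each piece by a single column, form rows in the same way, and pad with empty rows and columns to get an $N\times N$ grid, where $N=O(n)$ is a power of two. Replace the priorities by their ranks in $\{1,\dots,n\}$, keeping equal priorities equal. None of this affects whether there is a conflict.

### 2.1 Labels

The *label* $\ell(S)$ of a set $S$ of rectangles is the pair $(p,c)$, where $p$ is the maximum priority in $S$ and $c$ is the number of members attaining it. The empty set has label $(0,0)$. A label is *tied* if $c\ge2$. The label $\ell(x,y)$ of a point is that of the set of input rectangles containing it, so the conflicts are the points with tied labels.

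Define the sum $(p,c)\oplus(p',c')$ to be $(p,c+c')$ if $p=p'$, and otherwise to be the label with the larger priority. This operation is commutative and associative, and $\ell(S\cup T)=\ell(S)\oplus\ell(T)$ for disjoint $S$ and $T$.

### 2.2 Rows and Columns

We need two routines on arrays of labels. The first records stripes, and the second looks for a conflict among them.

**Lemma 2.1.** *Given an array of $s$ labels and $k$ labeled intervals of indices, we can add the label of each interval to all entries in that interval in total time $O(s+k\sqrt s)$ and working space $O(s)$.*

*Proof.* Cut the array into blocks of $\lceil\sqrt s\,\rceil$ entries, the last possibly shorter, and give each block a label, initially $(0,0)$. An interval consists of $O(\sqrt s)$ whole blocks and $O(\sqrt s)$ other entries. Add its label to those blocks and entries. At the end, add the label of each block to each of its entries. $\square$

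The next routine uses a global table of $n$ bits, one per positive priority. The table is initialized to zero once and is cleared after each use.

**Lemma 2.2.** *Given arrays $H$ and $V$ of $s$ labels each, we can decide in time $O(s)$ whether $H[y]\oplus V[x]$ is tied for some $x$ and $y$.*

*Proof.* Let $V[x_0]$ and $H[y_0]$ be entries of minimum priority in their arrays. Make two tests.

1. Check for a tie at each pair $(x,y)$ with $x=x_0$ or $y=y_0$.
2. Check whether some positive priority occurs in both arrays. To do so, mark the positive priorities of $V$ in the table, look up those of $H$, and scan $V$ again to erase the marks.

Both tests take time $O(s)$, and a success in either exhibits a tie. Conversely, suppose $H[y]\oplus V[x]$ is tied. If $H[y]$ and $V[x]$ have equal priorities, that priority is positive and test 2 succeeds. If $H[y]$ has the larger priority, then $H[y]\oplus V[x_0]=H[y]=H[y]\oplus V[x]$, so test 1 succeeds. The remaining case is symmetric. $\square$

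### 2.3 The Quadtree Algorithm

The procedure $\mathrm{Search}(Q,L,H,V)$ receives a square $Q$ of the grid, a list $L$ of rectangles, a label $H[y]$ for each row of $Q$, and a label $V[x]$ for each column of $Q$. They satisfy

$$\ell(x,y)=H[y]\oplus V[x]\oplus\ell\bigl(\{R\in L:(x,y)\in R\}\bigr)\quad\text{for all }(x,y)\in Q.\tag{$*$}$$

In the first call, $Q$ is the whole grid, $L$ holds all the rectangles, and all entries of $H$ and $V$ are $(0,0)$. The procedure has three steps.

1. Remove from $L$ the rectangles that miss $Q$.
2. Remove from $L$ each rectangle $R$ that spans the full width of $Q$, and add $\ell(\{R\})$ to $H[y]$ for every row $y$ of $Q$ that $R$ meets. Then do the same with $V$ and the columns, for each remaining rectangle that spans the full height of $Q$. Use Lemma 2.1 once for each array.
3. If $L$ is empty, test $H$ and $V$ by Lemma 2.2, and report a conflict if there is a tie. Otherwise call $\mathrm{Search}$ on each of the four quadrants of $Q$, passing $L$ and fresh copies of the appropriate halves of $H$ and $V$.

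**Lemma 2.3.** *For each $s$, there are at most $\min\{16n,(N/s)^2\}$ calls on squares of side $s$, and the lists passed to them have total length at most $16n$.*

*Proof.* This is clear for $s=N$. For $s<N$, consider the calls on squares of side $2s$. A rectangle that survives step 2 in such a square $Q$ meets $Q$ but spans it in neither direction. Each of its two projections therefore has an endpoint in the corresponding projection of $Q$, so it has a corner in $Q$.

The squares of side $2s$ are disjoint, so their surviving lists have total length at most $4n$. Each nonempty list is passed to four calls, giving at most $16n$ calls and total length at most $16n$. Finally, the grid holds at most $(N/s)^2$ disjoint squares of side $s$. $\square$

**Theorem 2.4.** *Conflict detection for $n$ prioritized rectangles can be performed in time $O(n^{3/2})$ and space $O(n)$.*

*Proof.* Step 1 changes no term of $(*)$. Step 2 only moves contributions from its third term to the first two. Hence $(*)$ holds throughout. A square consisting of one point has an empty list after step 2, so the recursion ends, and the squares at which it ends partition the grid. In each of them $(*)$ reads $\ell(x,y)=H[y]\oplus V[x]$, so Lemma 2.2 decides whether that square contains a conflict. This proves correctness.

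A call on a square of side $s$ with a list of length $k$ takes time $O(s+k\sqrt s)$, apart from its recursive calls. By Lemma 2.3, all calls of side $s$ together take time $O(\min\{ns,N^2/s\}+n\sqrt s)$. Summing over the powers of two $s\le N$ gives three geometric series:

$$\sum_{s\le\sqrt n}ns\;+\sum_{s>\sqrt n}\frac{N^2}{s}\;+\sum_{s\le N}n\sqrt s\;=\;O(n^{3/2}).$$

For the space bound, the label arrays on the recursion stack have lengths $N,N/2,N/4,\dots$, and so occupy $O(n)$ words. Keep all the rectangles in one global array, and represent $L$ as a prefix of it, specified by its length. To remove a rectangle, swap it to the end of the prefix and decrease the length. A call only permutes the prefix it was given, so when it returns, the caller's prefix holds the same rectangles as before. Each list thus needs one word, and the total space is $O(n)$. $\square$

The theorem also holds when each rule has one of a constant number of action types, and only specified pairs of types conflict. Let a label carry one count per type, and index the bit table by priority and type. Only Lemma 2.2 needs rechecking. Suppose two rectangles conflict at $(x,y)$. If both are counted in $H[y]$, they also conflict at $(x_0,y)$. If both are counted in $V[x]$, they also conflict at $(x,y_0)$. If one is counted in each, test 2 finds the conflict by looking up, for each type counted in $H[y]$, the conflicting types at the same priority.

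## 3 Packet Classification Queries

The query structure of [6] is obtained from a plane sweep, a persistent interval structure, and priority queues. It can be defined without any of these, using pointers in the manner of fractional cascading [4].

**Theorem 3.1.** *For $2\le b\le U$, a set of $n$ prioritized rectangles has a data structure of size $O(nb\log_b U)$ that answers classification queries in time $O(\log_b U)$.*

*Proof.* Round $b$ down to a power of two and $U$ up to a power of $b$. This changes the bounds by constant factors. Divide the $y$-axis recursively into $b$ equal parts, forming a tree of intervals of height $h=\log_b U$.

For a non-leaf node $J$, let $S_J$ be the set of rectangles whose top or bottom row lies in $J$. If $S_J$ is nonempty, cut the $x$-axis just before the first column and just after the last column of each member. Each resulting interval $I$ gives a *cell* $I\times J$. A rectangle belongs to at most two sets $S_J$ per level, so there are $O(nh)$ cells.

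For each child $J'$ of $J$, the cell $I\times J$ stores a maximum-priority member of $S_J$ containing $I\times J'$, if there is one. If $J'$ has cells, it also stores a pointer to the one containing $I\times J'$. That cell exists because $S_{J'}\subseteq S_J$. The total size is $O(nbh)$.

A query $q=(x,y)$ starts at the root cell containing $q$. It follows the pointers selected by the base-$b$ digits of $y$, and returns the best rectangle stored in the entries it reads. All these rectangles contain $q$. Conversely, let $R$ contain $q$, and let $J$ be the lowest non-leaf node with $y\in J$ and $R\in S_J$. The query reaches a cell $I\times J$ containing $q$. The child $J'$ containing $y$ either is a single row or contains neither the top nor the bottom row of $R$. Thus $R$ contains $I\times J'$, and the entry read there has priority at least that of $R$.

It remains to find the starting cell. The root cells are $O(n)$ disjoint rectangles of full height. Build the same structure for them, with the axes exchanged. This second structure has only one root cell, so it needs no initial search, and it returns the starting cell in time $O(h)$. $\square$

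## 4 Concluding Remarks

The conflict detection algorithm needs no fast treatment of individual stripes, because each rectangle is recorded only $O(\log n)$ times. Replacing the blocks of Lemma 2.1 by a segment tree would reduce the total cost of handling rectangles to $O(n\log^2 n)$. The exponent $3/2$ would remain, since it also comes from the total side length of the quadtree squares. A faster algorithm along these lines would have to avoid scanning the row and column arrays of every square.
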